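\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\join}[1]{\left\langle #1 \right\rangle}

\title{Exact and asymptotic enumeration of minimal strong digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the minimal strongly connected digraphs, or equivalently the nearly reducible $(0,1)$-matrices, whose numbers were previously accessible only by exhaustive generation.
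We give an explicit equation for their cycle index series.
It yields the number of labeled digraphs with $n$ vertices and any given number of arcs in time polynomial in $n$, and the number of unlabeled ones in time $\ee^{O(\sqrt n)}$.
The proof combines a sign-reversing involution on the cuts that certify minimality with an inclusion-exclusion over source-like components.
We also determine the growth of both sequences: there are $\big((2+o(1))\,n^2/(\ee\log n)^2\big)^n$ labeled minimal strong digraphs on $n$ vertices, and almost all of them have $2n-(2+o(1))\,n/\log n$ arcs.
\end{abstract}

\tableofcontents

\section{Introduction}

A directed graph (digraph) is \emph{strongly connected}, or \emph{strong}, if it contains a directed path from every vertex to every other vertex.
It is \emph{minimal strong} if, moreover, deleting any one arc destroys this property.
Directed cycles are examples, and so are trees in which each edge is replaced by two opposite arcs.
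The adjacency matrices of minimal strong digraphs are called \emph{nearly reducible}~\cite{HS70,BR91}.

The undirected counterparts of these digraphs are the trees.
The directed family is harder to handle, because a minimal strong digraph may contain many interlocking cycles, and whether an arc can be deleted depends on the whole digraph.

\bigskip

Our main result is an exact enumeration of minimal strong digraphs by vertices and arcs, both labeled and unlabeled.
We write $m_n$ and $u_n$ for the numbers of labeled and unlabeled minimal strong digraphs on $n$ vertices.
The results are stated in Section~\ref{sec:results}, after a review of earlier work and of the obstacles met by direct approaches.

\subsection{Exact enumeration}

\paragraph{Strong digraphs.}
Labeled strong digraphs were counted by Liskovets~\cite{Lis70} and Wright~\cite{Wri71}.
Robinson~\cite{Rob73} derived their generating function by inclusion-exclusion over the source-like components.
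He also combined inclusion-exclusion with cycle indices to count unlabeled acyclic digraphs~\cite{Rob77}.
We use his argument in the symbolic form found in the papers of de Panafieu and Dovgal~\cite{dPD19} and of Dovgal, de Panafieu and Ravelomanana~\cite{DdPR21}.
Sparse strong digraphs were counted asymptotically by Pittel~\cite{Pit} and by P\'erez-Gim\'enez and Wormald~\cite{PGW}.

\paragraph{Minimal strong digraphs.}
Bhogadi~\cite{Bho} generated all minimal strong digraphs with at most $12$ vertices.
Garc\'ia-L\'opez and Mariju\'an~\cite{GM12} reached $14$ vertices and found $u_{14}=103\,263\,709$.
They point out that their construction gives no counting formula, and that both $m_n$ and $u_n$ are unknown~\cite[Section~4]{GM12}.
To our knowledge, no formula, recurrence or growth rate has been obtained since for either sequence.

\subsection{Structure}

\paragraph{Arcs and linear vertices.}
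A minimal strong digraph on $n\ge2$ vertices has between $n$ and $2n-2$ arcs, and all these values occur~\cite{BH79}.
It has at least two \emph{linear} vertices, that is, vertices with in-degree and out-degree $1$ (see~\cite{BR91,GM12}).
Further lower bounds on the number of linear vertices are given in~\cite{ALP23}.

\paragraph{Bridges.}
The arcs whose deletion destroys strong connectivity have been studied in algorithmic graph theory.
Georgiadis, Italiano and Parotsidis~\cite{GIP15} describe the components left by such a deletion, using two dominator trees and two loop nesting trees.
For a fixed root and one direction of the arcs, they show that the components dominated by these arcs form a laminar family~\cite[Lemma~2.3]{GIP16}.
Lemma~\ref{lem:overlap} below is a relative of this fact that treats both directions together.

\subsection{Discussion of possible strategies}

Every minimal strong digraph with at least two vertices arises from a smaller one by subdividing an arc or by attaching a new linear vertex~\cite{GM12}.
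This is well suited to generation.
It does not give a recurrence, because the number of admissible attachments depends on the shape of the smaller digraph.

Another idea is to give each arc a proof that it cannot be deleted, namely a set of vertices that no other arc enters, or that no other arc leaves.
If any two of these sets were disjoint or nested, we could contract them and argue recursively.
But each arc has two natural sets of this kind, and the sets of different arcs may overlap.
Always taking the smaller set removes the overlaps.
However, this rule compares two distant parts of the digraph, and generating functions cannot easily enforce it.

We therefore let each arc choose one set, the other, or both, with a negative sign in the last case.
The choices that produce an overlap cancel exactly, and the remaining ones have a recursive description.

\subsection{Our results}\label{sec:results}

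\paragraph{Exact enumeration.}
In the labeled case, and without counting arcs, Theorem~\ref{th:main} reads as follows.
Given a formal series $T(s,t)=\sum_{n\ge1}T_n(s,t)z^n$, put $A(t)=\partial_sT(0,t)$, $B(s)=\partial_tT(s,0)$, $C=\partial_s\partial_tT(0,0)$ and
\begin{align*}
F={}& z\,\ee^{x+y+s+t}-T(s,y+t)+\hx A(y+t)-A'(y+t)\\
&+\hy\big(B(x+s)-B(s)\big)-B'(s)+(\hx\hy+1)\,C .
\end{align*}
Let $\join{\cdot}$ be the linear operator that replaces $x^ay^b\hx^c\hy^d$ by $(-1)^jc!\,d!/j!$ when $c-b=d-a=j\ge0$, and by $0$ otherwise.
Then the equation
\[
T=z\,\ee^{s+t}+\join{\ee^F-1-F}
\]
expresses each $T_n$ through $T_1,\dots,T_{n-1}$, and
\[
m_n=n!\,T_n(0,0).
\]
The same equation, written for cycle index series, counts the unlabeled digraphs.
As a consequence, $m_n$ is computable in time $n^{O(1)}$ and $u_n$ in time $\ee^{O(\sqrt n)}$ (Theorem~\ref{th:time}).

\paragraph{Growth.}
A minimal strong digraph is the union of two spanning trees, one directed away from the vertex $1$ and one directed towards it.
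Hence $m_n\le n^{2n-4}$.
Theorem~\ref{th:growth} shows that this bound is too large by a superexponential factor:
\[
m_n^{1/n}\sim\frac{2n^2}{\ee^2\log^2n}
\qquad\text{and}\qquad
u_n^{1/n}\sim\frac{2n}{\ee\log^2n}.
\]
In both models, a typical minimal strong digraph has $2n-(2+o(1))\,n/\log n$ arcs, and all but $o(n)$ of its vertices are linear.
These estimates concern $n$th roots; we do not obtain asymptotic equivalents of $m_n$ and $u_n$ themselves.

\subsection*{Outline of the paper}

Section~\ref{sec:structure} defines the certificates of an arc and proves the cancellation.
Section~\ref{sec:gf} presents the generating functions and the operator $\join{\cdot}$.
The exact enumeration is carried out in Section~\ref{sec:count}, and the growth is determined in Section~\ref{sec:growth}.
Section~\ref{sec:numerical} checks the first coefficients.

\section{Minimal strong digraphs and certificates}\label{sec:structure}

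\subsection{Definitions and notation}

Digraphs may have loops and parallel arcs; they are \emph{simple} if they have neither.
We write $D[X]$ for the subdigraph of $D$ induced by a set $X$ of vertices.
An arc \emph{enters} $X$ if its head is in $X$ and its tail is not, and it \emph{leaves} $X$ in the opposite case.
A strong component is \emph{source-like} if no arc enters it.
Two sets \emph{overlap} if they intersect and neither contains the other.

\begin{definition}
An arc $e=uv$ of a strong digraph $D$ is a \emph{bridge} if $D-e$ is not strong, or equivalently if $D-e$ has no path from $u$ to $v$.
The \emph{in-certificate} $X_e$ of the bridge $e$ is the strong component of $v$ in $D-e$.
Its \emph{out-certificate} $Y_e$ is the strong component of $u$ in $D-e$.
\end{definition}

The sets $X_e$ and $Y_e$ are nonempty and disjoint.
A strong digraph is minimal exactly when all its arcs are bridges.
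It is then simple, and each of its strong subdigraphs is minimal.
The single vertex without arcs counts as minimal strong.
Taking two spanning trees as in Section~\ref{sec:results} shows that every strong digraph on $k$ vertices has a strong spanning subdigraph with at most $2(k-1)$ arcs.

\begin{definition}
A \emph{mark} is a pair $(e,\mathrm{in})$ or $(e,\mathrm{out})$, where $e$ is a bridge.
The certificate $P_\alpha$ of a mark $\alpha$ is $X_e$ in the first case and $Y_e$ in the second.
The other mark of the same arc is denoted by $\alpha^*$.
The mark $\alpha$ is \emph{large} if $|P_\alpha|>|P_{\alpha^*}|$.

A \emph{marking} of a minimal strong digraph is a set of marks that contains at least one mark of each arc.
An arc with both marks is \emph{negative}.
A marking is \emph{nested} if no two of its certificates overlap.
\end{definition}

For example, in the digraph $a\rightleftarrows b\rightleftarrows c$, the certificates $X_{ab}=\{b,c\}$ and $Y_{bc}=\{a,b\}$ overlap.

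\subsection{Structural properties of certificates}

We first note that certificates can be recognized locally.

\begin{lemma}\label{lem:local}
Let $D$ be strong, let $e$ be an arc and let $X$ be a set of vertices.
Then $e$ is a bridge with $X_e=X$ if and only if $D[X]$ is strong and $e$ is the unique arc entering $X$.
The same holds for $Y_e$, with ``leaving'' in place of ``entering''.
\end{lemma}

\begin{proof}
If $D[X]$ is strong and $e$ is the unique arc entering $X$, then $X$ is a strong component of $D-e$ that contains the head of $e$ but not its tail.
Conversely, if $e$ is a bridge, then $D-e$ has a source-like component that is not the whole vertex set.
Some arc of $D$ enters this component, and only $e$ can do so.
The component is therefore $X_e$.
Reversing all arcs gives the statement on $Y_e$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $\alpha$ and $\beta$ be marks of a strong digraph $D$ whose certificates overlap.
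Then $P_{\alpha^*}\subseteq P_\beta\setminus P_\alpha$.
In particular $|P_{\alpha^*}|<|P_\beta|$, and at least one of $\alpha$ and $\beta$ is large.
\end{lemma}

\begin{proof}
Up to reversing all arcs, we have $\alpha=(e,\mathrm{in})$.
Let $f$ be the arc of $\beta$, and let $Q=P_\beta$.
The strong digraph $D[Q]$ has vertices inside and outside $X_e$, so it contains an arc entering $X_e$.
Thus both ends of $e$ lie in $Q$.
Likewise, $D[X_e]$ contains an arc entering $Q$ and an arc leaving $Q$, so both ends of $f$ lie in $X_e$.

If $\beta=(f,\mathrm{in})$, then no arc enters $X_e\cup Q$, which is therefore the whole vertex set.
Since $Y_e$ is disjoint from $X_e$, it lies in $Q\setminus X_e$.

If $\beta=(f,\mathrm{out})$, consider an arc leaving $Q\setminus X_e$.
It enters $X_e$ or leaves $Q$, so it is $e$ or $f$.
It is not $f$, whose tail is in $X_e$.
Hence no arc of $D-e$ leaves $Q\setminus X_e$.
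This set contains the tail of $e$, so it contains $Y_e$.

The inequality follows because $P_\alpha$ meets $P_\beta$.
If neither mark were large, we would get $|P_\alpha|\le|P_{\alpha^*}|<|P_\beta|\le|P_{\beta^*}|<|P_\alpha|$.
\end{proof}

We can now prove the cancellation.
It is stated in the presence of an automorphism, for the sake of the unlabeled count.

\begin{proposition}\label{prop:cancel}
Let $\sigma$ be an automorphism of a minimal strong digraph.
Give each $\sigma$-invariant marking the sign $(-1)^\nu$, where $\nu$ is the number of cycles of $\sigma$ on the negative arcs.
Then the signs of the \emph{nested} $\sigma$-invariant markings sum to $1$.
\end{proposition}

\begin{proof}
In an invariant marking, each cycle of arcs independently receives in-marks, out-marks, or both.
The signs of all invariant markings thus sum to a product of factors $1+1-1$.
It remains to find a sign-reversing involution on the invariant markings that are not nested.

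Fix a total order on the marks.
For such a marking $M$, let $K(M)$ be the set of large marks of $M$ whose certificate overlaps another certificate of $M$.
It is nonempty by Lemma~\ref{lem:overlap}.
Select the first $\alpha\in K(M)$ among those maximizing $|P_{\alpha^*}|$, and let $r$ be this maximum.
Let $M'$ be the symmetric difference of $M$ and the $\sigma$-orbit of $\alpha^*$.
The orbit of $\alpha$ remains in $M'$, so $M'$ is an invariant marking.
Its sign is opposite to that of $M$.

The marks added or removed are not large, and their certificates have size $r$.
Let $\gamma$ be any large mark with $|P_{\gamma^*}|\ge r$.
By Lemma~\ref{lem:overlap}, $P_\gamma$ overlaps no certificate of size $r$.
Hence $\gamma\in K(M)$ if and only if $\gamma\in K(M')$.
It follows that $M'$ is not nested and that the rule selects $\alpha$ again in $M'$.
So $M\mapsto M'$ is an involution.
\end{proof}

\section{Generating functions and the joining operator}\label{sec:gf}

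Cutting an arc produces two half-arcs, which we call \emph{legs}: an \emph{out-leg} attached to the tail and an \emph{in-leg} attached to the head.
This section sets up generating functions for digraphs with legs.
Its first two subsections recall standard facts on species of several sorts, for which we refer to~\cite{BLL98}.

\subsection{Types of generating functions}

Our structures are built on finite sets of elements of several \emph{sorts}: vertices, arcs, and legs of various kinds.
Each sort is named by a letter, with $z$ for vertices and $w$ for arcs.
A letter $u$ stands for a sequence of variables $u_1,u_2,\dots$, where $u_i$ has degree $i$.
Automorphisms act on all the elements; in particular, they may permute legs attached to the same vertex.

\begin{definition}
The monomial $\mu(\sigma)$ of an automorphism $\sigma$ is a product over its cycles.
A cycle of $i$ elements of sort $u$ contributes $u_i$, except that a cycle of $i$ negative arcs contributes $-w_i$.
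The \emph{cycle index series}, or just the \emph{series}, of a family of structures is
\[
\sum_{[S]}\frac1{|\Aut S|}\sum_{\sigma\in\Aut S}\mu(\sigma),
\]
where $[S]$ ranges over the isomorphism classes in the family.
\end{definition}

The \emph{exponential specialization} sets $u_1=u$ and $u_2=u_3=\dots=0$ for every letter $u$.
For a family of simple digraphs without legs or marks, it gives the exponential generating function of the labeled digraphs.
The substitution $z_i=z^i$, $w_i=w^i$ gives the ordinary generating function of the unlabeled ones.

\subsection{Combinatorial operations}

Let $\psi_k$ replace every variable $u_i$ by $u_{ik}$, and let $\Exp(G)=\exp\big(\sum_{k\ge1}\psi_k(G)/k\big)$.
We use the following rules.
\begin{enumerate}
\item[(R1)] Disjoint unions and ordered pairs correspond to sums and products.
\item[(R2)] If a family of nonempty structures has series $G$, then the sets of such structures have series $\Exp(G)$.
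If each cycle induced by $\sigma$ on the members of the set contributes an extra factor $-1$, the series is $\Exp(-G)$.
\item[(R3)] Giving each leg of sort $s$ one of the two sorts $x$ and $s$ corresponds to the substitution $s_i\mapsto x_i+s_i$.
We write the result as $G(x+s)$.
\item[(R4)] Distinguishing one leg of sort $s$, and omitting it from the monomial, corresponds to $\partial/\partial s_1$.
\item[(R5)] Suppose that each structure has a finite set of decorations, transported by isomorphisms.
The series of the decorated structures is obtained by replacing $\mu(\sigma)$ with the sum, over the decorations fixed by $\sigma$, of the monomial of $\sigma$ on the decorated structure.
\end{enumerate}
Rule (R5) is the orbit-stabilizer theorem.
The signed rules follow from the unsigned ones: give the negative arcs a sort of their own, and substitute $-w_i$ for its variables at the end.
For the second part of (R2), add to each member one element of a new sort $u$, and set all $u_i=-1$ in $\Exp(u_1G)$.

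\subsection{Joining operator}

We now consider in-legs of sorts $x,\hx,s$ and out-legs of sorts $y,\hy,t$.
The legs of sorts $\hx$ and $\hy$ are \emph{marked}, and those of sorts $s$ and $t$ are \emph{external}.

\begin{definition}
A \emph{joining} of a structure is a perfect matching between its non-external in-legs and its non-external out-legs, such that each pair contains at least one marked leg.
Each pair is fused into an arc $e$.
This arc gets the mark $(e,\mathrm{in})$ if its in-leg was marked, and the mark $(e,\mathrm{out})$ if its out-leg was marked.
It is negative if it gets both.
At this stage marks are only labels, and the joined structure remembers which arcs are new.
\end{definition}

Define an operator $\join{\cdot}$, linear over the series in $z,w,s,t$, by
\begin{equation}\label{eq:join}
\Big\langle\prod_{i\ge1}x_i^{a_i}y_i^{b_i}\hx_i^{c_i}\hy_i^{d_i}\Big\rangle
=\prod_{i\ge1}(-1)^{j_i}(i\,w_i)^{a_i+b_i+j_i}\,\frac{c_i!\,d_i!}{j_i!}
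\end{equation}
if $c_i-b_i=d_i-a_i=j_i\ge0$ for all $i$, and by $0$ otherwise.
We only apply it to series in which the coefficient of each monomial in $z$ is a polynomial in $\hx$ and $\hy$, so no question of convergence arises.
Counting by pairing half-edges under a group action goes back to Read~\cite{Read59}; the next proposition is the variant that we need.

\begin{proposition}\label{prop:join}
If a family has series $G$, then its joined structures have series $\join G$.
\end{proposition}

\begin{proof}
We apply (R5).
A joining fixed by $\sigma$ pairs each cycle of non-external in-legs with a cycle of out-legs of the same length $i$.
Two such cycles can be aligned in $i$ ways, and they produce one cycle of $i$ arcs.
Suppose that $\sigma$ has $a,b,c,d$ cycles of length $i$ and of sorts $x,y,\hx,\hy$ respectively.
The $x$-cycles must be paired with $\hy$-cycles, and the $y$-cycles with $\hx$-cycles.
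The marked cycles left over are paired with each other, so we need $c-b=d-a=j\ge0$.
These three steps can be done in $d!/j!$, $c!/j!$ and $j!$ ways.
They create $a+b+j$ cycles of arcs, of which $j$ are negative.
\end{proof}

\section{Counting minimal strong digraphs}\label{sec:count}

\subsection{The main decomposition scheme}

Let $\mT$ be the family of minimal strong digraphs equipped with any number of in-legs (of sort $s$), any number of out-legs (of sort $t$), and a nested marking, subject to one condition:
\begin{quote}
if $(e,\mathrm{in})$ is in the marking, then $X_e$ carries no in-leg, and if $(e,\mathrm{out})$ is in the marking, then $Y_e$ carries no out-leg.
\end{quote}
Let $T(s,t)$ be its series, with the letters $z$ and $w$ omitted.
The members with one vertex have series $z_1\Exp(s_1+t_1)$.
Put
\begin{equation}\label{eq:ABC}
A(t)=\frac{\partial T}{\partial s_1}(0,t),\qquad
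B(s)=\frac{\partial T}{\partial t_1}(s,0),\qquad
C=\frac{\partial^2T}{\partial s_1\partial t_1}(0,0),
\end{equation}
and write $A'=\partial A/\partial t_1$ and $B'=\partial B/\partial s_1$.

\begin{definition}
A \emph{node} is a structure of one of four kinds:
\begin{itemize}
\item a \emph{plain node} is a single vertex with legs;
\item an \emph{in-node} is a member of $\mT$ with exactly one in-leg, which is marked;
\item an \emph{out-node} is a member of $\mT$ with exactly one out-leg, which is marked;
\item a \emph{double node} is a member of $\mT$ with exactly one in-leg and one out-leg, both marked.
\end{itemize}
Every other in-leg has sort $x$ or $s$, and every other out-leg has sort $y$ or $t$.
An \emph{assembly} is a set of nodes together with a joining.
Its \emph{quotient} is the digraph whose vertices are the nodes and whose arcs are those created by the joining.
\end{definition}

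By (R1)--(R4), the series of the nodes is
\begin{equation}\label{eq:N}
N=z_1\Exp(x_1+y_1+s_1+t_1)+\hx_1A(y+t)+\hy_1B(x+s)+\hx_1\hy_1C .
\end{equation}

\begin{lemma}\label{lem:decomp}
Forgetting the partition into nodes gives a bijection, compatible with isomorphisms, from the assemblies with at least two nodes and a strong quotient to the members of $\mT$ with at least two vertices.
\end{lemma}

\begin{proof}
Consider such an assembly.
The resulting digraph $D$ is strong, because the nodes and the quotient are strong.
We check the in-marks; the out-marks are symmetric.

Let $(e,\mathrm{in})$ be a mark inside a node.
Its certificate carries no in-leg of that node, so no new arc enters it.
By Lemma~\ref{lem:local}, it is still the in-certificate of $e$ in $D$.
Now let $(e,\mathrm{in})$ be a mark created by the joining, and let $U$ be the node that contains the head of $e$.
This node has only one in-leg, and it receives an arc from another node.
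So $e$ is the unique arc entering $U$, no in-leg remains on $U$, and $U=X_e$.

Every arc has a mark, so every arc is a bridge.
Each certificate of the marking is a node or a certificate within a node, so the marking is nested.
We have obtained a member of $\mT$.
Its nodes can be recovered: they are the inclusion-maximal certificates of the marking, together with the single vertices that these do not cover.
Hence the map is injective.

Conversely, take a member of $\mT$ with at least two vertices, and partition its vertices by this rule.
There are at least two parts, since certificates are proper subsets, and each part induces a strong subdigraph.
Let $(e,\mathrm{in})$ be in the marking, and let $U$ be the part containing $X_e$.
If $X_e=U$, then $e$ enters $U$.
If $X_e\ne U$, then $D[U]$ has an arc entering $X_e$, so $e$ lies inside $U$.
The same holds for out-marks.
Thus the marks of arcs between parts have whole parts as certificates, while the marks of arcs inside $U$ have proper subsets of $U$ as certificates.

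Cut every arc between two parts into two legs.
If $(e,\mathrm{in})$ is in the marking and $e$ lies inside a part, this creates no in-leg on $X_e$; likewise for out-marks.
By Lemma~\ref{lem:local}, each part becomes a member of $\mT$.
Mark the in-leg of a cut arc $e$ if $(e,\mathrm{in})$ is in the marking.
It is then the only in-leg of the part $X_e$.
Do the same for out-legs.
A part that receives no marked leg is not a certificate of the marking, so it is a single vertex.
All the parts are therefore nodes, and the cut arcs form a joining with a strong quotient.
\end{proof}

It remains to express that the quotient is strong.
For this we use Robinson's inclusion-exclusion.

\begin{lemma}\label{lem:sieve}
We have $\join{\Exp(N-S)}=1$, where
\begin{equation}\label{eq:S}
S=T(s,y+t)+\hy_1B(s)+w_1\big(A'(y+t)+B'(s)-C\big).
\end{equation}
\end{lemma}

\begin{proof}
A \emph{source piece} is a nonempty set of nodes in which some pairs of legs have been fused as in a joining, such that the quotient is strong and every remaining in-leg is external.
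We claim that the source pieces have series $S$.
There are three cases.

\emph{At least two nodes.}
Each node receives an arc from another node and sends an arc to another node, so all marked legs are fused.
By Lemma~\ref{lem:decomp}, the piece is a member of $\mT$ with at least two vertices, whose out-legs have sort $y$ or $t$.
The series is $T(s,y+t)-z_1\Exp(s_1+y_1+t_1)$.

\emph{One node and no fused pair.}
All in-legs are external, so the node is plain or is an out-node.
The series is $z_1\Exp(s_1+y_1+t_1)+\hy_1B(s)$.

\emph{One node and some fused pair.}
The pair uses a marked leg, which is the only in-leg or the only out-leg of the node.
So there is exactly one pair.
By (R4), in-nodes give $w_1A'(y+t)$ and out-nodes give $w_1B'(s)$.
Double nodes give $-w_1C$.
Adding the three cases proves the claim.

Now consider the assemblies in which a subset of the source-like components of the quotient is distinguished.
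Let each cycle of distinguished components contribute an extra factor $-1$.
We compute the series of these objects in two ways.

First, fix an assembly and an automorphism $\sigma$.
The invariant subsets are the unions of cycles of source-like components.
Their signs sum to $0$ unless there is no such component, which happens only for the empty assembly.
By (R5), the series equals $1$.

Second, cut all the arcs of the quotient that do not lie within a distinguished component.
We get a set of nodes, a set of source pieces, and a joining of their legs.
Conversely, in any such joining each source piece becomes a source-like component, since it is strong and no arc can enter it.
By (R1), (R2) and Proposition~\ref{prop:join}, the series equals $\join{\Exp(N)\Exp(-S)}$.
\end{proof}

\subsection{Counting labeled and unlabeled digraphs}

\begin{theorem}\label{th:main}
For a series $T(s,t)$ with no term of degree $0$ in $z$, define $A,B,C$ by~\eqref{eq:ABC} and put
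\begin{align*}
F={}&z_1\Exp(x_1+y_1+s_1+t_1)-T(s,y+t)+\hx_1A(y+t)-w_1A'(y+t)\\
&+\hy_1\big(B(x+s)-B(s)\big)-w_1B'(s)+(\hx_1\hy_1+w_1)\,C .
\end{align*}
Then the equation
\begin{equation}\label{eq:main}
T(s,t)=z_1\Exp(s_1+t_1)+\join{\Exp(F)-1-F}
\end{equation}
has a unique solution, and $T(0,0)$ is the cycle index series of minimal strong digraphs.
In particular, the numbers $m_{n,r}$ and $u_{n,r}$ of labeled and unlabeled minimal strong digraphs with $n$ vertices and $r$ arcs are
\[
m_{n,r}=n!\,[z_1^nw_1^r]\,T(0,0)
\qquad\text{and}\qquad
u_{n,r}=[z^nw^r]\,T(0,0)\big|_{z_i=z^i,\;w_i=w^i}.
\]
\end{theorem}

\begin{proof}
The part of degree $n$ in $z$ of the right-hand side of~\eqref{eq:main} involves only the parts of $T$ of degree less than $n$.
So there is exactly one solution.

Let $T$ be the series of $\mT$.
Then $F=N-S$ by~\eqref{eq:N} and~\eqref{eq:S}, so $\join{\Exp(F)}=1$ by Lemma~\ref{lem:sieve}.
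From~\eqref{eq:join} we get
\[
\join{\hx_1A(y+t)}=w_1A'(t),\qquad
\join{\hy_1\big(B(x+s)-B(s)\big)}=w_1B'(s),\qquad
\join{\hx_1\hy_1}=-w_1 .
\]
On the terms free of $\hx$ and $\hy$, the operator just sets $x=y=0$.
Hence $\join F=z_1\Exp(s_1+t_1)-T(s,t)$, and~\eqref{eq:main} follows.

Finally, $T(0,0)$ is the series of minimal strong digraphs decorated with a nested marking.
By (R5) and Proposition~\ref{prop:cancel}, it equals the series of the undecorated digraphs.
\end{proof}

\begin{theorem}\label{th:time}
The numbers $m_{n,r}$, for all $r$, can be computed with $n^{O(1)}$ bit operations.
The numbers $u_{n,r}$ can be computed with $\ee^{O(\sqrt n)}$ bit operations.
\end{theorem}

\begin{proof}
Let $T_k$ and $F_k$ be the parts of degree $k$ in $z$.
For $k=1,\dots,n$ in turn, we use~\eqref{eq:main} to compute the terms of $T_k$ that have degree at most $3(n-k)$ in each of $s$ and $t$.
We must check that this uses only terms already computed.

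The part of degree $k$ of $\Exp(F)-1-F$ is a linear combination of products of factors $\psi_j(F_l)$ with $l<k$, where the numbers $jl$ sum to $k$.
Each $F_l$ has degree at most $1$ in $\hy$.
A product containing $\psi_j(F_l)$ therefore has degree at most $j+k-jl$ in $\hy$.
The operator $\join\cdot$ vanishes on the monomials whose degree in $x$ exceeds their degree in $\hy$.
So we only need the terms of $F_l$ of degree at most $(j+k-jl)/j\le k-l+1$ in $x$, and likewise in $y$.
Now $F_l$ is obtained from $T_l$ by substitutions and at most one derivative in each of $s_1$ and $t_1$.
Hence the terms of $T_l$ that are used have degree at most
\[
3(n-k)+(k-l+1)+1\le3(n-l)
\]
in each of $s$ and $t$, as required.

All series can thus be truncated at degree $3n$ in each of the eight letters.
The number of integer partitions of size at most $3n$ is $\ee^{O(\sqrt n)}$, so $\ee^{O(\sqrt n)}$ monomials remain.
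For $m_{n,r}$ we may apply the exponential specialization throughout, since by~\eqref{eq:join} a non-external leg variable of index $i$ only contributes multiples of $w_i$.
Then $n^{O(1)}$ monomials remain.
In both cases we perform $n^{O(1)}$ operations on truncated series, each at a cost polynomial in the number of monomials.

Each coefficient of $T$ that we keep is a signed count of structures with an automorphism on $O(n)$ labeled elements, divided by a divisor of $((3n)!)^4$.
It therefore has $n^{O(1)}$ bits.
The same holds for the intermediate coefficients, because the expansion of $\Exp(F)$ involves products of at most $n$ factors.
\end{proof}

\section{Growth of the counting sequences}\label{sec:growth}

Equation~\eqref{eq:main} contains signs, so we estimate $m_n$ and $u_n$ directly from the certificates.
In this section, $L=\log n$ and $\ell=\log\log n$.
The \emph{deficiency} of a digraph is twice its number of vertices minus its number of arcs.

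\subsection{Paths with return vertices}

\begin{lemma}\label{lem:lower}
We have $u_n\ge m_n/n!\ge\big(2n/(\ee L^2)\big)^n\,\ee^{-O(n\ell/L)}$.
\end{lemma}

\begin{proof}
Let $k=\lceil2n/L\rceil$, and arrange the vertices $1,\dots,k$ in a directed path $v_1\to\dots\to v_k$.
For each other vertex $p$, choose indices $i\le j$ and add the arcs $v_j\to p\to v_i$.
For $p=k+1$, take $i=1$ and $j=k$.
The digraph is strong.
The arcs incident to a vertex $p>k$ are bridges, because $p$ is linear.
Each arc $v_iv_{i+1}$ is a bridge, because passing through such a vertex $p$ never increases the index.
Distinct choices give distinct digraphs, so $m_n\ge k!\,(k^2/2)^{n-k-1}$.
The logarithm of this bound is
\[
n\log(k^2/2)-k\log k+O(k)=n\log(2n^2/L^2)-2n+O(n\ell/L).
\]
We conclude with Stirling's formula.
\end{proof}

\subsection{Reduction to a small core}

Every strong digraph has an \emph{ear decomposition}~\cite{BG09}.
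This means that it can be built from one vertex by successively adding \emph{open ears}, which are directed paths with two distinct old ends and new internal vertices, and \emph{closed ears}, which are directed cycles with exactly one old vertex, called the \emph{base}.
A strong digraph with $n$ vertices and deficiency $\delta$ has $n-\delta+1$ ears.
In a minimal strong digraph every ear has a new vertex, since an ear reduced to one arc would not be a bridge.

\begin{definition}
A \emph{core} of a minimal strong digraph $D$ is a strong induced subdigraph $H_0$ with at least two vertices, such that every vertex outside $H_0$ is linear and has two distinct neighbors in $H_0$.
\end{definition}

A core has the same deficiency as $D$.

\begin{lemma}\label{lem:ears}
Let $n\ge2$.
\begin{enumerate}
\item At most $32^nn^J$ unlabeled minimal strong digraphs on $n$ vertices have an ear decomposition with at most $J$ open ears.
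\item If a minimal strong digraph on $n$ vertices has an ear decomposition with $j$ open ears, then it has a core with at most $2(n-j)$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting the last arc of every ear leaves a rooted tree, directed away from its root.
There are at most $4^n$ such trees up to isomorphism.
For each vertex, record whether it is the first new vertex of its ear, whether it is the last one, and whether its ear is closed.
These $3n$ bits determine the closed ears and the tails of the other deleted arcs.
Each open ear leaves at most $n$ choices for the head of its last arc.
This proves the first part.

For the second part, call an open ear $u\to p\to v$ with a single new vertex \emph{short}.
We claim that if a later ear is attached at $p$, then the first such ear is closed.
Indeed, just before that ear is added, $p$ is linear and the rest of the digraph is strong.
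An open ear starting at $p$ would then give a path from $p$ to $v$ avoiding the arc $pv$.
An open ear ending at $p$ would give a path from $u$ to $p$ avoiding the arc $up$.
Both contradict minimality.

Let $W$ be the set of new vertices of short ears that are not the base of a closed ear.
By the claim, no later ear is attached at a vertex of $W$.
Hence the other ears form a core $D-W$; it contains the first ear, which is closed.
Let $a$ be the number of open ears that are not short, and let $c$ be the number of closed ears.
Counting new vertices gives $n\ge j+a+c$.
So $|W|\ge j-a-c\ge2j-n$, and the core has at most $2(n-j)$ vertices.
\end{proof}

\subsection{Counting the extensions of a core}

The next bound is the source of the constant $2$ in the growth rate.

\begin{lemma}\label{lem:extremal}
A simple strong digraph $G$ with $k\ge2$ vertices and $b$ bridges has at most $\binom{2k-b-1}{2}$ other arcs.
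\end{lemma}

\begin{proof}
Let $R$ be the spanning subdigraph formed by the arcs that are not bridges.
Suppose that it has $q$ strong components and $c$ weak components.
We first show that
\begin{equation}\label{eq:bqc}
b\le q+c-2 .
\end{equation}
Starting from $R$, we add arcs of $G$ until the subdigraph is strong.
Let $q'\ge2$ and $c'$ be its current numbers of strong and weak components, and contract each of these strong components in $G$.
If $q'>c'$, some arc already present joins two distinct strong components.
It lies on a cycle of length $r\ge2$ in the contracted digraph, and adding the other $r-1$ arcs of this cycle lowers $q'$ by at least $r-1$.
If $q'=c'$, we add the $r\ge2$ arcs of any cycle that is not a loop.
This lowers $q'+c'$ by at least $2(r-1)\ge r$.
Since $c'$ never increases, at most $q+c-2$ arcs are added in total.
A strong spanning subdigraph contains every bridge, so~\eqref{eq:bqc} holds.

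Consider a weak component of $R$ whose strong components have sizes $k_1,k_2,\dots$, and put $d=\sum_i(2k_i-1)$.
The arcs of $R$ between two strong components all go in the same direction.
So this weak component has at most
\[
\sum_ik_i(k_i-1)+\sum_{i<j}k_ik_j
\le\sum_i\binom{2k_i-1}2+\sum_{i<j}(2k_i-1)(2k_j-1)=\binom d2
\]
arcs.
The $c$ values of $d$ sum to $2k-q$, and $\binom d2+\binom{d'}2\le\binom{d+d'-1}2$ for $d,d'\ge1$.
Hence $R$ has at most $\binom{2k-q-c+1}2$ arcs, and~\eqref{eq:bqc} completes the proof.
\end{proof}

We now record a small subdigraph that confines all the remaining choices.
This way of counting goes back to Kleitman and Winston~\cite{KW82}.

\begin{proposition}\label{prop:container}
Let $3\kappa\le n$.
The number of unlabeled minimal strong digraphs with $n$ vertices, deficiency $\delta$, and a core on at most $\kappa$ vertices is at most
\[
\sum_{\delta\le h\le3\kappa}256^h\,n^{h-\delta+1}\binom{\lfloor\delta^2/2\rfloor+n-h}{n-h}.
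\]
\end{proposition}

\begin{proof}
Let $D$ be such a digraph, with a core $H_0$ on $k\le\kappa$ vertices.
Then $H_0$ has $2k-\delta$ arcs, and $2\le\delta\le k$.
Form $G$ from $H_0$ by adding one arc $uv$ for each pair $(u,v)$ such that $u\to p\to v$ for some vertex $p$ outside $H_0$.
As $D$ is minimal, every arc of $H_0$ is a bridge of $G$.
In particular, $G$ is simple.

For each arc $e$ of $H_0$, choose one of its two marks in $G$ that is not large, and let $P_e$ be its certificate.
By Lemma~\ref{lem:overlap}, no two of the sets $P_e$ overlap.
Each such set $P$ with at least two vertices splits into $r_P\ge2$ parts: the maximal sets $P_e$ properly contained in $P$, and the remaining single vertices.
Contracting these parts in $G[P]$ gives a strong digraph, in which we select a strong spanning subdigraph with at most $2(r_P-1)$ arcs.
Since $\sum_P(r_P-1)\le k-1$, fewer than $2k$ arcs are selected.
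Let $G'$ consist of $H_0$ and the selected arcs.
By induction on $|P|$, every $G'[P]$ is strong.
By Lemma~\ref{lem:local}, $P_e$ is therefore the certificate of the same mark in $G'$.

For each arc of $G'$ outside $H_0$, add to $H_0$ one corresponding vertex $p$ of $D$.
This gives a minimal strong subdigraph $H$ of $D$ with deficiency $\delta$ and $h$ vertices, where $\delta\le h\le3\kappa$.
It has $h-\delta+1$ ears, so by Lemma~\ref{lem:ears} there are at most $32^hn^{h-\delta+1}$ possibilities for $H$ up to isomorphism.
We record which of its vertices belong to $H_0$, in at most $2^h$ ways, and which mark was chosen for each arc of $H_0$, in at most $4^h$ ways.
These data determine $G'$, and hence all the sets $P_e$.

Let $Q$ be the set of pairs $(u,v)$ of distinct vertices of $H_0$ such that an arc $uv$ would enter no chosen in-certificate and leave no chosen out-certificate.
It is determined by the recorded data.
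It contains no arc of $H_0$, and it contains all the other arcs of $G$.
Adding all of $Q$ to $H_0$ gives a simple strong digraph whose bridges are exactly the $2k-\delta$ arcs of $H_0$.
By Lemma~\ref{lem:extremal}, $|Q|\le\binom{\delta-1}2\le\delta^2/2$.
Finally, $D$ is determined up to isomorphism by the multiset of $n-h$ pairs of $Q$ at which its remaining vertices are attached.
\end{proof}

\begin{theorem}\label{th:growth}
As $n\to\infty$,
\[
m_n=\Big(\frac{2n^2}{\ee^2\log^2n}\Big)^n\ee^{O(n\ell^2/L)}
\qquad\text{and}\qquad
u_n=\Big(\frac{2n}{\ee\log^2n}\Big)^n\ee^{O(n\ell^2/L)} .
\]
With probability tending to $1$, a uniformly random minimal strong digraph on $n$ vertices, labeled or unlabeled, has $2n-(2+o(1))\,n/\log n$ arcs and at most $6n\ell/L$ vertices that are not linear.
\end{theorem}

\begin{proof}
Put $\kappa=6n\ell/L$ and $\Lambda=\big(2n/(\ee L^2)\big)^n$.
Call a minimal strong digraph on $n$ vertices \emph{exceptional} if it has no core on at most $\kappa$ vertices.
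By Lemma~\ref{lem:ears}, its ear decompositions have at most $n-\kappa/2$ open ears, and the number of unlabeled exceptional digraphs is at most
\begin{equation}\label{eq:exceptional}
32^nn^{n-\kappa/2}=(32n/L^3)^n=\Lambda\,(16\ee/L)^n .
\end{equation}

For the others, fix the deficiency $\delta$ and put $d=\max(\delta,n/L^2)$.
The inequality $\binom ab\le(\ee a/b)^b$ gives, for $h\le3\kappa$,
\[
\binom{\lfloor\delta^2/2\rfloor+n-h}{n-h}
\le\Big(\frac{\ee d^2}{2n}\Big)^{n-h}\Big(1+\frac{2n}{d^2}\Big)^{n}\Big(\frac n{n-h}\Big)^{n-h}
\le\Big(\frac{\ee d^2}{2n}\Big)^{n-h}\ee^{2L^4+h}.
\]
Moreover, $n^h\big(\ee d^2/(2n)\big)^{-h}\le L^{4h}=\ee^{O(n\ell^2/L)}$ and $n^{-\delta}\le n^{-d}\ee^{n/L}$.
Write $d=2\theta n/L$.
By Proposition~\ref{prop:container}, the number of unlabeled non-exceptional digraphs with deficiency $\delta$ is at most
\begin{equation}\label{eq:theta}
n^{-d}\Big(\frac{\ee d^2}{2n}\Big)^n\ee^{O(n\ell^2/L)}
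=\Lambda\,\big(\theta\,\ee^{1-\theta}\big)^{2n}\,\ee^{O(n\ell^2/L)},
\end{equation}
uniformly in $\delta$.
We have $\theta\ee^{1-\theta}\le1$, and $\delta$ takes at most $n$ values.
Hence $u_n\le\Lambda\,\ee^{O(n\ell^2/L)}$.
Together with Lemma~\ref{lem:lower} and Stirling's formula, this proves both estimates.

Now fix $0<\varepsilon<1$.
If $|\delta L/(2n)-1|\ge\varepsilon$, then $|\theta-1|\ge\varepsilon$ for large $n$, so $\theta\ee^{1-\theta}$ is bounded by a constant less than $1$.
By~\eqref{eq:exceptional} and~\eqref{eq:theta}, at most $\Lambda\,\ee^{-\Omega(n)}$ unlabeled digraphs are exceptional or have such a deficiency.
Each has at most $n!$ labelings.
By Lemma~\ref{lem:lower}, their proportion tends to $0$ in both models.
In the remaining digraphs, all vertices outside a core of size at most $\kappa$ are linear.
\end{proof}

\section{Numerical results}\label{sec:numerical}

The first steps of~\eqref{eq:main} can be carried out by hand.
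Take the exponential specialization with $w=1$, and write $T_k$ and $F_k$ for the coefficients of $z^k$.
The recurrence gives
\begin{gather*}
T_1=\ee^{s+t},\qquad T_2=\tfrac12(\ee^s+\ee^t-1)^2,\\
T_3(0,t)=\tfrac13\ee^{3t}+\ee^{2t}-\tfrac12\ee^t,\qquad
\partial_sT_3(0,t)=\ee^{2t}+\tfrac32\ee^t .
\end{gather*}
Reversing all arcs shows that $T$ is symmetric in $s$ and $t$, so $B=A$.
At $s=t=0$ we find
\begin{align*}
T_3(0,0)&=\join{F_1F_2}+\tfrac16\join{F_1^3}=-1+\tfrac{11}6=\tfrac5{3!},\\
T_4(0,0)&=\join{F_1F_3}+\tfrac12\join{F_2^2}+\tfrac12\join{F_1^2F_2}+\tfrac1{24}\join{F_1^4}
=-\tfrac52-\tfrac{11}8-\tfrac14+\tfrac{157}{24}=\tfrac{58}{4!}.
\end{align*}
Thus $m_1,\dots,m_4$ are $1,1,5,58$.

To check the last value, recall that there are five unlabeled minimal strong digraphs on four vertices~\cite{GM12}.
The $4$-cycle has $6$ labelings.
A $3$-cycle sharing a vertex with a $2$-cycle has $24$, and two $3$-cycles sharing an arc have $12$.
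The two doubled trees have $16$ together, and the total is indeed $58$.

As a check on the unlabeled case, the full equation with all $w_i=1$ gives
\[
T(0,0)=z_1+\tfrac12(z_1^2+z_2)+\tfrac16(5z_1^3+3z_1z_2+4z_3)+\cdots .
\]
The part of degree $3$ is the sum of the cycle indices $\frac13(z_1^3+2z_3)$ of the $3$-cycle and $\frac12(z_1^3+z_1z_2)$ of the doubled path.

\section{Conclusion}

Minimality imposes one global condition per arc.
After the cancellation of Proposition~\ref{prop:cancel}, these conditions are carried by a nested family of strong subdigraphs, and inclusion-exclusion over source-like components applies at each level.
This gives the labeled and unlabeled counts left open in~\cite{GM12}.

Two questions remain.
The first is to find asymptotic equivalents of $m_n$ and $u_n$, which Theorem~\ref{th:growth} determines only up to a subexponential factor.
The second is to describe the core of a random minimal strong digraph.
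The construction of Lemma~\ref{lem:lower} has the right growth rate, which suggests that a typical core is organized around one long directed path, but we have not proved this.

\end{document}
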